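\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{xcolor}
\usepackage{tcolorbox}

\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{From the single to the iterated logarithm in the Erd\H{o}s--S\'ark\"ozy problem on additive representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how closely the number of representations of $n$ as a sum of two elements of a set can follow a given function $F$. Erd\H{o}s and S\'ark\"ozy proved that the error cannot be $o(F^{1/2})$ and that it can be $O((F\log n)^{1/2})$. We show that, for regular $F$, the factor $\log n$ can be replaced with $\log(n\log n/F)$. In particular, if $F$ differs from $n$ by at most a power of $\log n$, then the single logarithm becomes an iterated one. Hence the lower bound of Erd\H{o}s and S\'ark\"ozy is best possible up to a factor $(\log\log n)^{1/2}$. The set is random. Most of its indicators are independent, and a small proportion of them are correlated so as to cancel the rare large deviations of the others.
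\end{abstract}

\noindent Key words: additive representation function; Erd\H{o}s--S\'ark\"ozy theorem; independent indicators; iterated logarithm; probabilistic method

\noindent 2020 Mathematics Subject Classification: Primary: 11B34; Secondary: 05D40, 60E15, 60F15

\section{Main results}

Our aim is to construct sets of integers whose additive representation function stays very close to a prescribed smooth function. The question goes back to two articles of Erd\H{o}s and S\'ark\"ozy, which we recall first.

For $\A\subseteq\N:=\{1,2,\ldots\}$, put
$$r_\A(n):=\#\{(a,a')\in\A\times\A:\ a+a'=n\},\quad n\in\N.$$
Let $F$ be a nondecreasing function with $F(n)\to\infty$ and $F(n)=o(n/(\log n)^2)$. It is proved in \cite{ES1} that no set $\A$ satisfies
\begin{equation}\label{eq:ESlower}
\max_{m\leq n}|r_\A(m)-F(m)|=o\big((F(n))^{1/2}\big),\quad n\to\infty.
\end{equation}
In the opposite direction, suppose that $F(n)>36\log n$ for large $n$ and that
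\begin{equation}\label{eq:F}
F(x)=\int_0^x g(t)g(x-t)\,\dd t,\quad x>0,
\end{equation}
for a smooth nonincreasing function $g$ with values in $(0,1)$. It is proved in \cite{ES2} that some set $\A$ satisfies
\begin{equation}\label{eq:ESupper}
|r_\A(n)-F(n)|<8(F(n)\log n)^{1/2}\quad\text{for large } n.
\end{equation}
The two results are a factor $(\log n)^{1/2}$ apart, and the problem is to decide which of them is nearer to the truth.

From now on $F$ is given by \eqref{eq:F}, where $g:(0,\infty)\to(0,1/2]$ satisfies the following two assumptions.

\begin{tcolorbox}[colback=gray!5,colframe=gray!60!black]
(A1) The function $g$ is nonincreasing.
\end{tcolorbox}

\begin{tcolorbox}[colback=gray!5,colframe=gray!60!black]
(A2) The function $x\mapsto x^{1/50}g(x)$ is nondecreasing.
\end{tcolorbox}

\noindent By Lemma \ref{lem:reg} below, $F$ is then increasing and comparable with $x(g(x))^2$.

We begin with a lower bound. It follows from the classical Parseval argument. We record it only because, under (A1) and (A2), it needs no restriction such as $F(n)=o(n/(\log n)^2)$.

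\begin{prop}\label{prop:lower}
There is an absolute constant $c>0$ such that, under (A1) and (A2), every $\A\subseteq\N$ satisfies
$$\limsup_{n\to\infty}\frac{|r_\A(n)-F(n)|}{(F(n))^{1/2}}\geq c.$$
\end{prop}

Here is our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, under (A1) and (A2), some $\A\subseteq\N$ satisfies
$$\limsup_{n\to\infty}\frac{|r_\A(n)-F(n)|}{\big(F(n)\log(n\log n/F(n))\big)^{1/2}}\leq C.$$
\end{thm}

Both statements are proved in Section \ref{sec:proofs}.

\begin{rem}
Theorem \ref{thm:main} lowers the order of the error in \eqref{eq:ESupper} whenever $F(n)=n^{1-o(1)}$. It does not close the gap completely. A factor $(\log\log n)^{1/2}$ remains in the most favourable cases. If $F(n)\leq n^{\alpha}$ with a fixed $\alpha<1$, then our bound has the same order as \eqref{eq:ESupper}, and we leave open whether this order can be lowered. For the same reason we have not tried to increase the exponent $1/50$ in (A2).
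\end{rem}

\section{A short overview of related work}

Random sets with independent indicators entered this subject with the construction by Erd\H{o}s \cite{Erdos} of a basis with $r_\A(n)$ of order $\log n$. The proof of \eqref{eq:ESupper} uses the same model. In that model $r_\A(n)$ is essentially twice a sum of independent indicators, and the factor $\log n$ comes from bounding its deviations for all $n$ simultaneously. The constant in the lower bound was sharpened by Horv\'ath \cite{Horvath}, and \cite{SarkozySos} surveys this circle of problems. We know of no earlier improvement of the order in \eqref{eq:ESupper}.

A parallel gap occurs for the partial sums $\sum_{m\leq n}r_\A(m)$. The lower bound there is the Erd\H{o}s--Fuchs theorem \cite{ErdosFuchs}. Ruzsa \cite{Ruzsa} constructed a set with a linear main term and error $O(n^{1/4}\log n)$, and Yang and Zhao \cite{YangZhao} recently obtained $O(n^{1/4}(\log n)^{1/2})$. These are probabilistic bounds which also retain a power of $\log n$.

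The form of our estimate is modelled on Spencer's theorem \cite{Spencer}. That theorem balances $m$ linear forms in $n\leq m$ signs with a factor $(\log(2m/n))^{1/2}$ in place of $(\log m)^{1/2}$. It does not apply here, because $r_\A(n)$ is quadratic in the indicators. Two ideas in our proof have antecedents in the linear theory. Kim and Roche \cite{KimRoche} keep a small proportion of the variables in reserve in order to repair the few constraints that a random choice violates. Bansal \cite{Bansal} drives a random rounding procedure by a prescribed covariance matrix. We combine these ideas by making the repair through covariances, which a quadratic form detects and a linear form does not.

\section{An application to particular growth rates}

The first corollary concerns functions close to $n$.

\begin{cor}\label{cor:log}
For each $B>0$ there are an increasing function $F$ with $F(n)\sim n/(\log n)^B$ and a set $\A\subseteq\N$ such that
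\begin{equation}\label{eq:lil}
r_\A(n)=F(n)+O\big((F(n)\log\log n)^{1/2}\big),\quad n\to\infty.
\end{equation}
For each $\lambda\in(0,1/4]$, there is also a set satisfying \eqref{eq:lil} with $F(n)=\lambda n$.
\end{cor}

When $B>2$, the function $F$ satisfies the hypotheses of \cite{ES1}. Therefore the theorem of Erd\H{o}s and S\'ark\"ozy becomes false if $(F(n))^{1/2}$ in \eqref{eq:ESlower} is multiplied by any function that grows faster than $(\log\log n)^{1/2}$.

The second corollary shows that, for powers of $n$, the constant $8$ in \eqref{eq:ESupper} can be replaced with one that vanishes as the exponent tends to $1$.

\begin{cor}\label{cor:power}
For each $\alpha\in[24/25,1)$ and each $\lambda>0$ there is a set $\A\subseteq\N$ such that
$$\limsup_{n\to\infty}\frac{|r_\A(n)-\lambda n^\alpha|}{(\lambda n^\alpha\log n)^{1/2}}\leq C(1-\alpha)^{1/2},$$
where $C$ is the constant of Theorem \ref{thm:main}.
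\end{cor}

The corollaries are deduced in Section \ref{sec:cor}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary results}

We write $x\ll y$ if $|x|\leq Ky$ for an absolute constant $K$. Estimates are claimed for large $n$ or $k$, and the meaning of ``large'' may depend on $g$. For estimates that hold almost surely (a.s.), it may also depend on the outcome. Sequences indexed by $\N$ are extended by $0$ to the nonpositive integers, and $(x*y)(n):=\sum_j x_jy_{n-j}$. We put $g_j:=g(j)$ for $j\in\N$ and $e(\theta):=\eee^{2\pi{\rm i}\theta}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. Further, $\|\cdot\|_{\rm F}$ is the Frobenius norm, and $\|Z\|_q:=(\E|Z|^q)^{1/q}$.

We shall use four known inequalities. In the first three, $\xi=(\xi_j)$ is a finite family of independent centered real random variables, and $x>0$.

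\smallskip
\noindent{\sc Hoeffding's inequality} \cite[Chapter 2]{BLM}. If $|\xi_j|\leq1$, then, for every real vector $w$,
\begin{equation}\label{eq:hoef}
\P\{|\langle w,\xi\rangle|>x\|w\|\}\leq2\eee^{-x^2/2}.
\end{equation}

\noindent{\sc Bernstein's inequality} \cite[Chapter 2]{BLM}. If $|\xi_j|\leq2$ and $\sum_j\E\xi_j^2\leq V$, then
\begin{equation}\label{eq:bern}
\P\Big\{\Big|\sum_j\xi_j\Big|>x\Big\}\leq2\exp\Big(-\frac{x^2}{2V+2x}\Big).
\end{equation}

\noindent{\sc The Hanson--Wright inequality} \cite[Theorem 1.1]{RV}. There is an absolute constant $c_0>0$ such that, if $|\xi_j|\leq1$ and $x\geq1$, then, for every real matrix $M$,
\begin{equation}\label{eq:HW}
\P\{|\langle\xi,M\xi\rangle-\E\langle\xi,M\xi\rangle|>x\|M\|_{\rm F}\}\leq2\eee^{-c_0x}.
\end{equation}

\noindent{\sc A moment form of the Efron--Stein inequality} \cite[Theorem 2]{BBLM}. Let $Z$ be a complex-valued function of finitely many independent indicators. Let $\Delta_iZ$ be the change in $Z$ when the $i$th indicator is flipped. Then, for $q\geq2$,
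\begin{equation}\label{eq:efron}
\|Z-\E Z\|_q\ll q^{1/2}\Big\|\Big(\sum_i|\Delta_iZ|^2\Big)^{1/2}\Big\|_q.
\end{equation}
(The cited theorem is applied to the real and imaginary parts of $Z$. The quantities $V^{+}$ and $V^-$ appearing in it do not exceed $\sum_i|\Delta_iZ|^2$.)

\smallskip
The following quantity will serve as a small parameter:
$$\eta(n):=\frac{g(n)}{\log(n+2)},\quad n\in\N.$$

\begin{lemma}\label{lem:reg}
Suppose (A1) and (A2).

\noindent (a) The function $F$ is increasing, $ng_n^2\leq F(n)\ll ng_n^2$ and $|(g*g)(n)-F(n)|\ll1$.

\noindent (b) For large $n$, we have $\eta(n)\geq n^{-1/45}$, $\eta(n)\ll\eta(2n)$ and
$$\sum_{j\leq n}g_j^2\ll ng_n^2,\qquad \sum_{j\leq n}(\eta(j))^a\ll n(\eta(n))^a\quad\text{for } a\in\{2,4\}.$$
\end{lemma}

\begin{proof}
The assumptions give
\begin{equation}\label{eq:potter}
g(x)\leq g(t)\leq(x/t)^{1/50}g(x),\quad 0<t\leq x.
\end{equation}
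Write $F(x)=\int_0^1 xg(xt)g(x(1-t))\,\dd t$. The integrand increases with $x$ by (A2), and \eqref{eq:potter} yields the two bounds on $F(n)$. The function $t\mapsto g(t)g(n-t)$ has total variation at most $1$ on $(0,n)$. Hence its sum over the integers differs from its integral by $O(1)$. This proves (a).

The first three claims of (b) follow from \eqref{eq:potter}. In the last sum, the terms with $j\leq n^{1/2}$ contribute at most $n^{1/2}=o(n(\eta(n))^4)$. The other terms satisfy $\eta(j)\ll(n/j)^{1/50}\eta(n)$.
\end{proof}

Next we select the integers to be kept in reserve. Put $T_k:=\N\cap[2^k,2^{k+1})$.

\begin{lemma}\label{lem:reserve}
There are $k_0\in\N$ and pairwise disjoint sets $I_k,J_k\subseteq\N\cap[2^{k-2},2^{k+1})$, $k\geq k_0$, such that
\begin{equation}\label{eq:many}
\#\{i\in I_k:\ n-i\in J_k\}\geq\frac{2^k}{5k^2},\quad n\in T_k,\ k\geq k_0,
\end{equation}
and such that their union $R$ satisfies, for large $n$,
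\begin{equation}\label{eq:few}
\sum_{j\in R}g_jg_{n-j}\ll\frac{F(n)}{\log n}.
\end{equation}
\end{lemma}

\begin{proof}
Each $j\in\N$ lies in $[2^{k-2},2^{k+1})$ for at most three values $k\geq10$. Independently for different $j$, place $j$ in at most one of the corresponding sets $I_k$ and $J_k$, choosing each with probability $1/k$.

Let $n\in T_k$. The events $\{i\in I_k,\ n-i\in J_k\}$ with $n/4\leq i<n/2$ are independent. There are at least $2^{k-2}-1$ of them, and each has probability $k^{-2}$. By \eqref{eq:hoef} and the Borel--Cantelli lemma, \eqref{eq:many} holds a.s.\ for large $k$.

Since $\P\{j\in R\}\ll1/\log n$ for $j>n^{1/2}$, the sum in \eqref{eq:few} has expectation $\ll n^{1/2}+F(n)/\log n$. By \eqref{eq:hoef}, it a.s.\ exceeds its expectation by at most $2(n\log n)^{1/2}$ for large $n$. Lemma \ref{lem:reg} shows that $(n\log n)^{1/2}=o(F(n)/\log n)$. It remains to fix an outcome with both properties and to discard the sets with small $k$.
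\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Suppose that $|r_\A(n)-F(n)|\leq\varepsilon(F(n))^{1/2}$ for large $n$, where $\varepsilon\in(0,1]$. We have to bound $\varepsilon$ from below. Put $P(z):=\sum_{a\in\A}z^a$, $\Gamma(z):=\sum_{n\geq1}g_nz^n$ and $\rho:=\eee^{-1/N}$. By Lemma \ref{lem:reg}(a), the $n$th coefficient of $P^2-\Gamma^2$ is $\ll\varepsilon n^{1/2}g_n$ for large $n$. Parseval's identity, the Cauchy--Schwarz inequality and \eqref{eq:potter} give, for large $N$,
$$\int_0^1\big|P(\rho e(\theta))^2-\Gamma(\rho e(\theta))^2\big|\,\dd\theta\ll\varepsilon Ng_N.$$
Since $g\leq1/2$, it follows that
\begin{equation}\label{eq:low1}
P(\rho^2)=\int_0^1|P(\rho e(\theta))|^2\,\dd\theta\leq\sum_{n\geq1}g_n^2\rho^{2n}+O(\varepsilon Ng_N)\leq\frac{\Gamma(\rho^2)}{2}+O(\varepsilon Ng_N).
\end{equation}
On the other hand, $Ng_N\ll\Gamma(\rho^2)$ and
$$|P(\rho^2)^2-\Gamma(\rho^2)^2|\ll N^{3/2}g_N=o(N^2g_N^2).$$
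Thus $P(\rho^2)\sim\Gamma(\rho^2)$ as $N\to\infty$. Comparing this with \eqref{eq:low1}, we obtain $1\ll\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix sets as in Lemma \ref{lem:reserve}, and put $I:=\bigcup_kI_k$, $J:=\bigcup_kJ_k$ and $S:=\N\setminus R$. The indicators $X_j=\ind_{\{j\in\A\}}$ will be chosen first on $S$, then on $I$ and finally on $J$. The choice on $S$ creates an error which is occasionally too large. We shall correlate the indicators on $J$ with those on $I$ so that the sums $i+j$ with $i\in I$ and $j\in J$ cancel the excess. This is possible provided that the excess has a uniformly small Fourier transform, which is the content of Proposition \ref{prop:flat}.

Let $X_j$, $j\in S\cup I$, be independent indicators with $\E X_j=g_j$. Put
$$u_j:=(X_j-g_j)\ind_{\{j\in S\}},\qquad v_j:=(X_j-g_j)\ind_{\{j\in I\}},\qquad Q_n:=2\sum_{i<j,\ i+j=n}u_iu_j.$$
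When $k$ is fixed we abbreviate
$$N:=2^k,\qquad \delta:=g(N),\qquad \eta:=\eta(N),\qquad s:=L\delta\big(N\log(1/\eta)\big)^{1/2},$$
where $L\geq1$ is an absolute constant to be chosen presently. Note that $\delta\geq\eta$ and $\log N\leq k\leq1/\eta$.

For $n\in T_k$, the summands of $Q_n$ are independent and centered, and their variances add up to at most $2(g*g)(n)\ll N\delta^2$. Moreover, $s=o(N\delta^2)$. By \eqref{eq:bern}, we can therefore fix $L$ so that, for large $k$,
\begin{equation}\label{eq:rare}
\P\{|Q_n|>s/2\}\leq\eta^{16},\quad n\in T_k.
\end{equation}

Fix a smooth function $\psi:\R\to[0,1]$ which vanishes on $[-1/2,1/2]$ and equals $1$ outside $(-1,1)$. Put $\varphi(x):=x\psi(x/4)$, and define the excess by
$$\tau_n:=s\big(\varphi(Q_n/s)-\E\varphi(Q_n/s)\big),\quad n\in T_k.$$
Since $|\varphi(x)-x|\leq4$ and $\E Q_n=0$, we always have
\begin{equation}\label{eq:rest}
|Q_n-\tau_n|\leq8s,\quad n\in T_k.
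\end{equation}

\begin{prop}\label{prop:flat}
Let $(\lambda_n)$ be a deterministic sequence with values in $[0,1]$. Then, a.s.\ for large $k$,
$$\sup_{\theta\in\R}\Big|\sum_{n\in T_k}\lambda_n\tau_ne(n\theta)\Big|\leq N\eta^6.$$
\end{prop}

We shall deduce this from the next lemma, applied twice. In both proofs $q:=\log N$.

A trigonometric polynomial $p$ with frequencies in $[0,2N]$ satisfies $\sup|p'|\leq4\pi N\sup|p|$. Hence $\sup|p|$ is at most twice the maximum of $|p|$ over the points $l/(20N)$, $1\leq l\leq20N$. For a random polynomial $p$ and $q'\geq q$, this gives
\begin{equation}\label{eq:grid}
\Big\|\sup_\theta|p(\theta)|\Big\|_{q'}\leq2(20N)^{1/q'}\sup_\theta\|p(\theta)\|_{q'}\ll\sup_\theta\|p(\theta)\|_{q'}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $f$ be either $\psi$ or $\varphi$, and let $a_n$, $n\in T_k$, be complex numbers with $|a_n|\leq1$. Denote by $W_f$ the number of $n\in T_k$ for which $f'$ is not identically $0$ on $[(Q_n-2)/s,(Q_n+2)/s]$. Then the random variable $Z:=s\sum_{n\in T_k}a_nf(Q_n/s)$ satisfies, for large $k$,
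$$\|Z-\E Z\|_q\ll\eta^{-3/2}\big(N\|W_f\|_q\big)^{1/2}.$$
\end{lemma}

\begin{proof}
The variable $Z$ is a function of the indicators $X_i$ with $i\in S$ and $i<2N$. Flipping $X_i$ changes $Q_n$ by $\pm2u_{n-i}\ind_{\{n\neq2i\}}$, where the sign does not depend on $n$. Put $w_n:=a_nf'(Q_n/s)\ind_{\{n\in T_k\}}$, so that $\|w\|^2\ll W_f$. Since $f''$ is bounded, Taylor's formula gives
$$|\Delta_iZ|\ll\Big|\sum_nw_nu_{n-i}\Big|+|w_{2i}|+\frac{W_f}{s}.$$
Let $U:=\sup_\theta|\sum_{j<2N}u_je(j\theta)|$. By Parseval's identity,
$$\sum_{i\geq1}\Big|\sum_nw_nu_{n-i}\Big|^2\leq U^2\|w\|^2.$$
Also, $W_f\leq N$ and $s^2\geq N\eta^2$, so that $N(W_f/s)^2\leq N\eta^{-2}W_f$. Consequently,
$$\sum_i|\Delta_iZ|^2\ll(U^2+N\eta^{-2})W_f.$$
Inequalities \eqref{eq:efron} and \eqref{eq:grid} show that $\|U\|_{2q}\ll(qN)^{1/2}\leq N^{1/2}\eta^{-1}$. Another application of \eqref{eq:efron}, followed by the Cauchy--Schwarz inequality, yields
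$$\|Z-\E Z\|_q\ll q^{1/2}\big(\|U\|_{2q}+N^{1/2}\eta^{-1}\big)\|W_f\|_q^{1/2}.$$
The claim follows because $q\leq1/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
The function $\varphi$ vanishes on $[-2,2]$, and $s\geq2$ for large $k$. Therefore
$$W_\varphi\leq\#\{n\in T_k:\ |Q_n|>s\}\leq\sum_{n\in T_k}\psi(Q_n/s).$$
By \eqref{eq:rare}, the last sum has expectation at most $N\eta^{16}$. Apply Lemma \ref{lem:conc} with $f=\psi$ and $a_n=1$, using only the trivial bound $W_\psi\leq N$. This gives
$$\|W_\varphi\|_q\ll N\eta^{16}+\eta^{-3/2}N/s\leq N\eta^{16}+\eta^{-5/2}N^{1/2}\ll N\eta^{16},$$
where the last step uses $\eta\geq N^{-1/45}$.

Now apply Lemma \ref{lem:conc} with $f=\varphi$ and $a_n=\lambda_ne(n\theta)$. Together with \eqref{eq:grid}, it gives
$$\Big\|\sup_\theta\Big|\sum_{n\in T_k}\lambda_n\tau_ne(n\theta)\Big|\Big\|_q\ll N\eta^{13/2}.$$
Since $\eta\to0$, Markov's inequality shows that the supremum exceeds $N\eta^6$ with probability at most $\eee^{-q}=2^{-k}$ for large $k$. The Borel--Cantelli lemma finishes the proof.
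\end{proof}

\noindent{\sc Construction of the remaining indicators.} Put $\sigma_i^2:=g_i(1-g_i)$ and, for $n\in T_k$ with $k\geq k_0$,
$$V_n:=\sum_{i\in I_k:\ n-i\in J_k}\sigma_i^2,\qquad t_n:=\frac{\tau_n}{2V_n}.$$
For $i\in I_k$ we have $\sigma_i^2\geq\delta/4$ by \eqref{eq:potter}. Hence \eqref{eq:many} implies $V_n\geq N\eta^3/20$. Proposition \ref{prop:flat} with $\lambda_n=N\eta^3/(20V_n)$ then shows that, a.s.\ for large $k$,
\begin{equation}\label{eq:that}
\sup_\theta\Big|\sum_{n\in T_k}t_ne(n\theta)\Big|\leq10\eta^3\leq\eta^2.
\end{equation}
Define the matrix
$$H_k:=\big(t_{i+j}\ind_{\{i+j\in T_k\}}\big)_{j\in J_k,\,i\in I_k}$$
if the supremum in \eqref{eq:that} is at most $\eta^2$, and put $H_k:=0$ otherwise. The second alternative a.s.\ occurs for only finitely many $k$. In both cases Parseval's identity gives $\|H_k\|\leq\eta^2$.

Let $\Sigma_k$ be the diagonal matrix with entries $\sigma_i^2$, $i\in I_k$. The matrix $\eta^4\,{\rm Id}-H_k\Sigma_kH_k^{\top}$, indexed by $J_k$, is positive definite. Denote by $D_k$ its positive definite square root, so that $\|D_k\|\leq\eta^2$. Both $H_k$ and $D_k$ are functions of $u$.

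Let $\varepsilon_j$, $j\in J$, be independent symmetric signs, independent of $u$ and $v$. Define a sequence $b$, vanishing outside $J$, by
$$(b_j)_{j\in J_k}:=-H_k(v_i)_{i\in I_k}+D_k(\varepsilon_j)_{j\in J_k},\quad k\geq k_0.$$
The term containing $D_k$ serves to make the $b_j$ conditionally uncorrelated. Indeed, given $u$, the vector $(b_j)_{j\in J_k}$ is centered with covariance matrix $H_k\Sigma_kH_k^\top+D_k^2=\eta^4\,{\rm Id}$, and the vectors for different $k$ are independent. Thus
\begin{equation}\label{eq:cov1}
\E(b_jb_{j'}\mid u)=0,\quad j\neq j'.
\end{equation}
Further, for $j\in J_k$,
\begin{equation}\label{eq:cov2}
\E(v_ib_j\mid u)=-\sigma_i^2(H_k)_{ji}\quad\text{if } i\in I_k,\qquad \E(v_ib_j\mid u)=0\quad\text{if } i\notin I_k.
\end{equation}

It is convenient to put $\xi_j:=v_j$ for $j\in I$, $\xi_j:=\varepsilon_j$ for $j\in J$ and $\xi_j:=0$ for $j\in S$. Given $u$, these variables are independent, centered and bounded by $1$ in absolute value. We have $b=G\xi$, where the matrix $G$ depends only on $u$ and is a direct sum of the blocks $(-H_k\ \ D_k)$. The $k$th block has norm at most $2^{1/2}(\eta(2^k))^2$. In particular $\|G\|\leq1$. Moreover, by Lemma \ref{lem:reg}(b), every finitely supported vector $w$ satisfies
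\begin{equation}\label{eq:G}
\|G^\top w\|^2\ll\sum_j(\eta(j))^4w_j^2.
\end{equation}

By \eqref{eq:G}, the $j$th row of $G$ has norm $\ll(\eta(j))^2$. Hence \eqref{eq:hoef} gives
$$\P\{|b_j|>\eta(j)\}\leq2\exp\big(-c_1(\eta(j))^{-2}\big)\leq2\exp\big(-c_1(\log j)^2\big)$$
for an absolute constant $c_1>0$. Put $\bar b_j:=b_j\ind_{\{|b_j|\leq\eta(j)\}}$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq:trunc}
\bar b_j=b_j\quad\text{for all but finitely many } j\quad\text{a.s.}
\end{equation}

Let $\mathcal G$ be the $\sigma$-algebra generated by $u$ and $\xi$. Since $\eta(j)\leq g_j\leq1/2$, we have $0\leq g_j+\bar b_j\leq2g_j\leq1$. Given $\mathcal G$, let $X_j$, $j\in J$, be independent indicators with means $g_j+\bar b_j$. This completes the definition of the set $\A:=\{j\in\N:\ X_j=1\}$.

Put $z_j:=(X_j-g_j-\bar b_j)\ind_{\{j\in J\}}$ and $y:=u+v+z$. Then $X=g+y+\bar b$, and therefore
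\begin{equation}\label{eq:decomp}
r_\A=g*g+2\,g*y+y*y+2\,z*\bar b+\big(2(g+u)*\bar b+(2v+\bar b)*\bar b\big).
\end{equation}
The next three lemmas deal with the random terms of \eqref{eq:decomp}. The first is a chaining argument of the kind used in the law of the iterated logarithm.

\begin{lemma}\label{lem:lin}
A.s.\ for large $n$, $(g*y)(n)\ll(F(n)\log\log n)^{1/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:hoef} to $u+v$ and, conditionally on $\mathcal G$, to $z$. For every deterministic finitely supported $w$, we obtain
\begin{equation}\label{eq:hoefy}
\P\{|\langle w,y\rangle|>2x\|w\|\}\leq4\eee^{-x^2/2},\quad x>0.
\end{equation}
Put $d:=\lfloor N/k^2\rfloor$, and call the elements of $T_k$ of the form $N+ld$, $l=0,1,\ldots$, grid points. For large $k$ there are at most $2k^2$ of them. For a grid point $m$, the vector $w=(g_{m-j})_{j\geq1}$ satisfies $\|w\|^2\ll N\delta^2$. Use \eqref{eq:hoefy} with $x=3(\log k)^{1/2}$. The Borel--Cantelli lemma shows that, a.s.\ for large $k$,
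$$(g*y)(m)\ll\delta(N\log k)^{1/2}\quad\text{for all grid points } m.$$

Every $n\in T_k$ has the form $m+h$ with a grid point $m$ and $0\leq h<d$. Put $w:=(g_{n-j}-g_{m-j})_{j\geq1}$. By (A1), $(g_i-g_{i+h})^2\leq g_i^2-g_{i+h}^2$ for $i\geq1$. Summing, and using Lemma \ref{lem:reg}(b) and \eqref{eq:potter}, we get
$$\|w\|^2\leq2\sum_{i\leq d}g_i^2\ll dg_d^2\ll N\delta^2/k.$$
Now use \eqref{eq:hoefy} with $x=3k^{1/2}$. A.s.\ for large $k$, it gives
$$(g*y)(n)-(g*y)(m)\ll\delta N^{1/2}\quad\text{for all } n\in T_k.$$
Since $N\delta^2\ll F(n)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:quad}
A.s.\ for large $n$, $(y*y)(n)-Q_n\ll(F(n))^{1/2}$ and $(z*\bar b)(n)\ll(F(n))^{1/2}$.
\end{lemma}

\begin{proof}
Apart from a diagonal term, which is at most $1$, the difference $(y*y)(n)-Q_n$ is the sum of the products $2y_iy_j$ over the pairs $i<j$ with $i+j=n$ that meet $R$. These pairs are disjoint. We split them into two classes.

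For the pairs that do not meet $J$, the products are independent and centered. By \eqref{eq:few}, their variances add up to $\ll F(n)/\log n$.

For the pairs that meet $J$, the products are independent and centered conditionally on $\mathcal G$. Since $\E(z_j^2\mid\mathcal G)\leq2g_j$, their conditional variances add up to
$$\ll\sum_{j\in J}g_jg_{n-j}+\sum_{j\in J}g_j(u_{n-j}+v_{n-j})^2.$$
The second sum consists of at most $n$ independent terms with values in $[0,1]$, and its expectation does not exceed the first sum. By \eqref{eq:hoef}, it exceeds its expectation by more than $2(n\log n)^{1/2}$ with probability at most $2n^{-2}$. Outside this $\mathcal G$-measurable event, \eqref{eq:few} shows that the conditional variances add up to $\ll F(n)/\log n$.

For each class, apply \eqref{eq:bern} with $x$ a sufficiently large absolute multiple of $(F(n))^{1/2}$. The exceptional probability is $O(n^{-2})$, which proves the first claim.

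For the second claim, apply \eqref{eq:hoef} to $z$ conditionally on $\mathcal G$, with $x=2(\log n)^{1/2}$. This suffices because
$$\sum_{j<n}\bar b_j^2\leq\sum_{j<n}(\eta(j))^2\ll\frac{F(n)}{(\log n)^2}.\qedhere$$
\end{proof}

The last lemma exhibits the cancellation.

\begin{lemma}\label{lem:cancel}
A.s.\ for large $n$,
$$2\big((g+u)*\bar b\big)(n)+\big((2v+\bar b)*\bar b\big)(n)+\tau_n\ll(F(n))^{1/2}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, replacing $\bar b$ with $b$ changes the left-hand side by an amount that is a.s.\ bounded in $n$. We may therefore work with $b$. We argue conditionally on $u$, and write $\mathcal R_n$ for the reflection $(\mathcal R_nw)_j:=w_{n-j}$, which has norm $1$.

The first convolution equals $\langle G^\top\mathcal R_n(g+u),\xi\rangle$. The vector $\mathcal R_n(g+u)$ is supported in $[1,n)$, and its entries lie in $[0,1]$. By \eqref{eq:G} and Lemma \ref{lem:reg}(b),
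$$\|G^\top\mathcal R_n(g+u)\|\ll n^{1/2}(\eta(n))^2.$$

The second convolution equals $\langle\xi,M_n\xi\rangle$, where $M_n:=(2\Pi+G)^\top\mathcal R_nG$ and $\Pi$ is the projection on the coordinates in $I$. The matrix $M_n$ has finitely many nonzero entries. The nonzero rows of $\mathcal R_nG$ are among the first $n-1$ rows of $G$, so \eqref{eq:G} gives
$$\|M_n\|_{\rm F}\leq3\|\mathcal R_nG\|_{\rm F}\ll\Big(\sum_{j<n}(\eta(j))^4\Big)^{1/2}\ll n^{1/2}(\eta(n))^2.$$

Apply \eqref{eq:hoef} and \eqref{eq:HW} with $x$ a sufficiently large absolute multiple of $\log n$. Outside an event of probability $O(n^{-2})$, each of the two convolutions differs from its conditional expectation by
$$\ll n^{1/2}(\eta(n))^2\log n\leq n^{1/2}g_n\leq(F(n))^{1/2}.$$
By the Borel--Cantelli lemma, this bound holds a.s.\ for large $n$.

It remains to compute the conditional expectations. That of the first convolution is $0$. By \eqref{eq:cov1}, $0\leq\E((b*b)(n)\mid u)\leq1$. Finally, let $n\in T_k$, where $k$ is so large that \eqref{eq:that} holds. For $l\neq k$, the entries $(H_l)_{ji}$ with $i+j=n$ vanish. Hence \eqref{eq:cov2} yields
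$$\E\big(2(v*b)(n)\mid u\big)=-2\sum_{i\in I_k:\ n-i\in J_k}\sigma_i^2t_n=-2V_nt_n=-\tau_n.\qedhere$$
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Insert Lemmas \ref{lem:reg}(a), \ref{lem:lin}, \ref{lem:quad} and \ref{lem:cancel} into \eqref{eq:decomp}. A.s.\ for large $n$, we obtain
$$r_\A(n)-F(n)-(Q_n-\tau_n)\ll(F(n)\log\log n)^{1/2}.$$
By \eqref{eq:rest} and Lemma \ref{lem:reg},
$$Q_n-\tau_n\ll\big(F(n)\log(1/\eta(n))\big)^{1/2}.$$
Both $\log\log n$ and $\log(1/\eta(n))$ are $\ll\log(n\log n/F(n))$, because $F(n)\ll ng_n^2$. All implied constants are absolute, so the random set $\A$ a.s.\ has the required property. \qed

\section{Proofs of Corollaries \ref{cor:log} and \ref{cor:power}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Put $g(x):=\min\big(1/2,(\log(x+\eee^{25B}))^{-B/2}\big)$. Condition (A1) is clear, and (A2) follows by logarithmic differentiation. As $x\to\infty$, we have $g(xt)/g(x)\to1$ for each $t\in(0,1)$. By \eqref{eq:potter} and the dominated convergence theorem,
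$$F(x)\sim x(g(x))^2\sim\frac{x}{(\log x)^B}.$$
Hence $\log(n\log n/F(n))\sim(B+1)\log\log n$, and Theorem \ref{thm:main} gives \eqref{eq:lil}. For the last claim, take $g\equiv\lambda^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Put $\beta:=(1-\alpha)/2\leq1/50$ and $g(x):=\min(1/2,\kappa x^{-\beta})$, where $\kappa>0$ is determined by
$$\kappa^2\int_0^1(t(1-t))^{-\beta}\,\dd t=\lambda.$$
Conditions (A1) and (A2) hold. The truncation at $1/2$ affects $g$ only on a bounded interval, so $F(x)-\lambda x^\alpha$ remains bounded as $x\to\infty$. Since $\log(n\log n/F(n))\sim(1-\alpha)\log n$, the claim follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
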